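\documentclass[11pt,reqno]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\Sing}{\mathrm{Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The thirty-four nodes of Humbert's cubic line complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgachev and Kond\=o proved that Humbert's cubic line complex is a rational Fano threefold with projective symmetry group $\frakS_4\wr 2$, and that no Fano threefold of degree $6$ in $\bbP^5$ has more nodes than its $34$. We give a short proof. The upper bound comes from the intersection form of a triple cover of the quadric and uses no Hodge theory. It holds for isolated singular points of any type on any complete intersection of a quadric and a cubic in $\bbP^5$.
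\end{abstract}

\maketitle

\section{Introduction}
Three tetrahedra in $\bbP^3$ are \emph{desmic} when, viewed as quartic surfaces, they lie in one pencil. In suitable coordinates, their vertices are the four coordinate points and the eight points $[1,\pm1,\pm1,\pm1]$. The quadrics through these eight points form a net. The lines lying on members of the net form the \emph{Humbert cubic line complex} $\frakG$, which the Pl\"ucker embedding realizes as the intersection of a quadric and a cubic in $\bbP^5$.

The complex goes back to Humbert \cite{Humbert}. Dolgachev and Kond\=o \cite[Section 4]{DK} found its equations, its $34$ nodes and its $24$ planes. They proved that it is rational, that its group of projective automorphisms is $\frakS_4\wr2$, and that it is the variety of lines through a node of the Segre cubic fivefold. They also showed that $34$ is the largest possible number of nodes. For this, they pass to a cubic fivefold and quote the bound of $35$ nodes for such cubics \cite{Goryunov}, \cite{Kalker}, a case of Varchenko's bound \cite{Varchenko}. Varchenko's proof rests on the semicontinuity of the spectrum. A simpler proof by Castor, Deng, Kerr and Pearlstein \cite[Section 3]{CDKP} avoids semicontinuity, but uses the limit mixed Hodge structure of a cyclic cover.

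In this paper, we reprove all these assertions about $\frakG$. In Section 2, we read off its geometry from the equations. The automorphisms are found from a Hessian, and the rationality from two disjoint planes. Neither the incidences between nodes and planes nor the auxiliary quartic threefold of \cite{DK} is needed.

In Section 3, we prove the upper bound (Theorem \ref{maximum}) without quoting any bound on singular points. Take the triple cover of the quadric branched along the threefold. Each of $\nu$ nodes becomes a point of type $A_2$, and so contributes a positive definite lattice of rank two to the middle homology of a smoothing. The positive index of the smoothing is $70$, and the square of the hyperplane class takes up one more positive direction. Hence
\[
2\nu+1\le 70.
\]
The same count applies to arbitrary isolated singular points, in particular to terminal ones. We also allow the quadric to be singular, in which case the cubic fivefold used in \cite{DK} is not nodal. Only a quadric of rank four requires an additional step.

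The ingredients have been used before. Cyclic covers appear in \cite{Varchenko} and \cite{CDKP}, and triple covers branched along cubics are the basic tool of \cite{ACT}. Embedding Milnor lattices in the homology of a smoothing is a standard method for K3 surfaces. That signatures can replace Hodge theory in semicontinuity statements was shown by Borodzik, N\'emethi and Ranicki \cite{BNR}. Our observation is that, on the triple cover of the quadric, the ordinary signature already gives the sharp bound.

\section{Humbert's complex of lines}
We work over $\bbC$. The net from the introduction consists of the quadrics $\sum_{i=1}^4 a_iz_i^2=0$ with $\sum a_i=0$. The line spanned by $u,v\in\bbC^4$ lies on one of them if and only if the four vectors $(1,u_i^2,u_iv_i,v_i^2)$ are linearly dependent. Put $p_{ij}=u_iv_j-u_jv_i$. Expanding the determinant into four Vandermonde minors, we get the condition
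\[
p_{23}p_{24}p_{34}-p_{13}p_{14}p_{34}+p_{12}p_{14}p_{24}-p_{12}p_{13}p_{23}=0.
\]
Let $A=(p_{23},-p_{13},p_{12})$ and $B=(p_{14},p_{24},p_{34})$. In the coordinates $x=B+A$, $y=B-A$, the Pl\"ucker relation $\sum A_iB_i=0$ and this condition become
\begin{equation}\label{equations}
\frakG:\quad q:=\sum_{i=1}^3x_i^2-\sum_{i=1}^3y_i^2=0,\qquad f:=x_1x_2x_3-y_1y_2y_3=0.
\end{equation}
Up to scaling the coordinates, these are the equations found in \cite{DK}.

Let $T\subset \mathrm{GL}_3(\bbC)$ be the group of order $24$ generated by the permutations of the coordinates and the changes of two signs. It permutes faithfully and transitively the four vectors $(\pm1,\pm1,\pm1)$ whose entries have product $1$, so $T\cong\frakS_4$. Two copies of $T$, acting on $x$ and on $y$, together with the exchange of $x$ and $y$, generate a group $G\cong\frakS_4\wr2$ preserving $\frakG$. It contains no scalar matrix other than the identity.

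\begin{proposition}\label{nodes}
The complex $\frakG$ is a Fano threefold of degree $6$. Its singular locus consists of $34$ ordinary nodes. It contains exactly $24$ planes, namely $\{y=\tau x\}$ for $\tau\in T$.
\end{proposition}

\begin{proof}
A point of $\frakG$ is singular if and only if $df=\frac{\lambda}{2}dq$ there for some $\lambda$, that is,
\[
x_jx_k=\lambda x_i,\qquad y_jy_k=\lambda y_i,\qquad \{i,j,k\}=\{1,2,3\}.
\]
If $\lambda=0$, each of $x$ and $y$ has at most one nonzero entry. Then $q=0$ leaves the $18$ points $[e_i,\pm e_j]$, where $e_1,e_2,e_3$ are the unit vectors. If $\lambda\ne0$, there is a unique rescaling of $(x,y)$ with $\lambda=1$. Then each of $x$ and $y$ is either zero or one of the four vectors above, and $f=0$ shows that neither is zero. This gives $16$ more points.

Each of the two sets is a $G$-orbit, so it suffices to check at one point of each that the quadratic term of $f-\frac{\lambda}{2}q$ is non-degenerate on the tangent space of the quadric. Write $\xi,\eta$ for the increments of $x,y$. At $x=y=e_1$, in the chart $x_1=1$, we get $\xi_2\xi_3-\eta_2\eta_3$ on the space $\xi_1=\eta_1=0$. At $x=y=(1,1,1)$, in the chart $\sum x_i=3$, we get $\sum\eta_i^2-\sum\xi_i^2$ on the space $\sum\xi_i=\sum\eta_i=0$. Both forms are non-degenerate. As a three-dimensional complete intersection with isolated singularities, $\frakG$ is connected and normal, hence irreducible. By adjunction, $-K_{\frakG}$ is the hyperplane class.

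Let $\Pi\subset\frakG$ be a plane. If $x_1x_2x_3=y_1y_2y_3$ vanished on $\Pi$, then $\Pi$ would lie in a smooth quadric surface $x_i=y_j=q=0$, which is impossible. By unique factorization, we therefore have $y_i=\lambda_ix_{\sigma(i)}$ on $\Pi$ for some permutation $\sigma$ and constants $\lambda_i$. Thus $x_1,x_2,x_3$ are coordinates on $\Pi$, and \eqref{equations} says exactly that $\lambda_i^2=1$ and $\lambda_1\lambda_2\lambda_3=1$.
\end{proof}

\begin{proposition}\label{symmetries}
Every projective automorphism of $\frakG$ belongs to $G\cong\frakS_4\wr2$.
\end{proposition}

\begin{proof}
Suppose that $g\in\mathrm{GL}_6(\bbC)$ preserves the ideal $(q,f)$ of $\frakG$. Then $q\circ g=\alpha q$ and $f\circ g=\beta f+\ell q$, where $\alpha,\beta$ are nonzero constants and $\ell$ is a linear form. By the first equality, $g$ preserves the kernel of the Laplacian $\Delta=\sum\partial_{x_i}^2-\sum\partial_{y_i}^2$ of $q$. Since $\Delta f=0$ and $\Delta(\ell q)=16\ell$, we get $\ell=0$.

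It follows that $g$ preserves, up to a scalar, the Hessian determinant of $f$, which is $-4x_1x_2x_3y_1y_2y_3$. So $g$ is a monomial matrix. It permutes the two monomials of $f$, and hence becomes diagonal after composition with an element of $G$. By $q\circ g=\alpha q$, we can rescale $g$ so that its entries are $\pm1$. By $f\circ g=\beta f$, the first three entries have the same product as the last three. Replacing $g$ with $-g$ if necessary, we make both products equal to $1$, and then $g\in G$.
\end{proof}

The count of singular points and the proof of Proposition \ref{symmetries} are valid over any algebraically closed field of characteristic different from $2$.

The next proof adapts the classical parametrization of a cubic surface by the transversals of two skew lines.

\begin{theorem}\label{rationality}
The threefold $\frakG$ is rational.
\end{theorem}

\begin{proof}
The element $\tau(x)=(-x_2,x_1,-x_3)$ of $T$ fixes no nonzero vector. Hence $u=y-x$ and $v=y-\tau x$ are coordinates on $\bbC^6$, and $\frakG$ contains the planes $u=0$ and $v=0$. So $q$ is a non-degenerate bilinear form in $u$ and $v$, and $f=f_{21}+f_{12}$, where $f_{ij}$ has bidegree $(i,j)$. If $q$ divided $f_{21}$, then $\frakG=V(q,f_{12})$ would be singular along the plane $v=0$, contrary to Proposition \ref{nodes}. In the same way, $q$ does not divide $f_{12}$.

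The threefold $F=\{q(u,v)=0\}\subset\bbP^2\times\bbP^2$ is the projectivization of a vector bundle of rank two on $\bbP^2$, so it is rational. Since
\[
f(\lambda u,\mu v)=\lambda\mu\,\bigl(\lambda f_{21}(u,v)+\mu f_{12}(u,v)\bigr),
\]
the maps
\[
[u,v]\mapsto([u],[v]),\qquad ([u],[v])\mapsto[f_{12}(u,v)\,u,\,-f_{21}(u,v)\,v]
\]
are mutually inverse isomorphisms between the nonempty open subsets $f_{12}f_{21}\neq0$ of $\frakG$ and of $F$.
\end{proof}

A cubic hypersurface with a double point $P=[1,0,\ldots,0]$ has an equation $sf_2+f_3=0$, where $s$ is the first coordinate and $f_2,f_3$ are forms in the others. Its \emph{associated variety} at $P$ is $V(f_2,f_3)$, the variety of lines on it through $P$.

\begin{proposition}\label{segre}
The associated variety of the Segre cubic fivefold
\[
t_1+\cdots+t_8=t_1^3+\cdots+t_8^3=0
\]
at any of its nodes is projectively isomorphic to $\frakG$.
\end{proposition}

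\begin{proof}
At a singular point all $t_i^2$ are equal, so the singular points form the $\frakS_8$-orbit of $P=[1,1,1,1,-1,-1,-1,-1]$. We use the substitution of \cite{DK}, suitably rescaled. Let $l_1,\ldots,l_4$ be the forms $\pm x_1\pm x_2\pm x_3$ with an even number of minus signs. They satisfy
\[
\sum l_i=0,\qquad \sum l_i^2=4\sum x_i^2,\qquad \sum l_i^3=24x_1x_2x_3.
\]
The formulas $t_i=s+l_i(x)$, $t_{4+i}=-s-l_i(y)$ define coordinates $(s,x,y)$ on the hyperplane $\sum t_i=0$. In them, $P=[1,0,\ldots,0]$ and $\sum t_i^3=12sq+24f$.
\end{proof}

\begin{remark}
The last proof shows that \eqref{equations} asks for two quadruples $(l_i(x))$ and $(l_i(y))$ with equal sums of first, second and third powers. This is the Tarry--Escott problem of degree three. Its parametric solutions have long been known in number theory (see \cite{Choudhry} and the references there).
\end{remark}

\section{Triple covers of a quadric}
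Now let $V=V(q,f)\subset\bbP^5$ be an arbitrary complete intersection of a quadric and a cubic. Let $\Lambda=\bbP(\ker q)$ be the vertex of the quadric, which may be empty. Consider the triple cover
\[
\pi: W=V(q,\,f-w^3)\longrightarrow V(q),\qquad W\subset\bbP^6,
\]
and identify $V$ with the section $w=0$ of $W$. The Jacobian matrix of $W$ has rows $(dq,0)$ and $(df,-3w^2)$, so
\begin{equation}\label{singW}
\Sing(W)=\Sing(V)\cup\pi^{-1}(\Lambda).
\end{equation}

We use two standard facts about Milnor fibers. Let $g:(\bbC^{4+k},0)\to(\bbC^k,0)$ define an isolated complete intersection singularity of dimension four, and let $B$ be a sufficiently small closed ball around $0$. Let $g'$ be a sufficiently small holomorphic perturbation of $g$ which has $0$ as a regular value on $B$. First, the oriented manifold $M=B\cap\{g'=0\}$ depends, up to diffeomorphism, only on the singularity. It is called the \emph{Milnor fiber} \cite[Chapters 2 and 6]{Looijenga}. Second, for the singularity $z_1^2+\cdots+z_4^2=w^3$ of type $A_2$, the intersection form on $H_4(M,\bbZ)$ has the positive definite matrix $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ \cite[Chapter 2]{AGV}.

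\begin{lemma}\label{local}
Let $P\in\Sing(V)$ be an isolated singular point of $W$, and let $M$ be the Milnor fiber of $W$ at $P$. Then $H_4(M,\bbZ)$ contains a positive definite sublattice of rank two.
\end{lemma}

\begin{proof}
Choose affine coordinates $z_1,\ldots,z_5$ on $\bbP^5$, centered at $P$, in which the linear terms of both $q$ and $f$ are multiples of $z_1$. Put
\[
q'=q+\epsilon z_1,\qquad f'=f+\delta(z_2^2+\cdots+z_5^2).
\]
For small $\epsilon\ne0$, the hypersurface $V(q')$ is smooth at $P$, with local coordinates $z_2,\ldots,z_5$. The restriction of $f'$ to it has a critical point at $P$, which is non-degenerate for general small $\delta$. By the Morse lemma, $V(q',f'-w^3)$ has a singularity of type $A_2$ at $P$. Now add general, much smaller constants to its two equations. The result is a copy of $M$ whose intersection with a smaller ball is the Milnor fiber of type $A_2$.
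\end{proof}

For a smooth projective fourfold $Y$, let $b_+(Y)$ be the largest dimension of a positive definite subspace of $H_4(Y,\bbR)$. Thus $2b_+=b_4+\sigma$, where $\sigma$ is the signature. The second part of the next lemma is needed only for a quadric of rank four.

\begin{lemma}\label{index}
A general complete intersection $Y\subset\bbP^6$ of degrees $2$ and $3$ has $b_+(Y)=70$. A general complete intersection $Y'\subset\bbP^6\times\bbP^1$ of bidegrees $(1,1)$, $(1,1)$ and $(3,0)$ has $b_+(Y')=63$.
\end{lemma}

\begin{proof}
The fourfold $Y$ is an ample divisor in a smooth cubic fivefold $C$, and $Y'$ is cut out by two ample divisors in a product $C\times\bbP^1$. By the Lefschetz hyperplane theorem, both have $b_1=b_3=0$, while $b_2(Y)=1$ and $b_2(Y')=2$. So $b_4=c_4-2-2b_2$. By Hirzebruch's signature theorem \cite{Hirzebruch}, $\sigma=(7p_2-p_1^2)/45$.

Let $h$ and $e$ be the hyperplane classes of $\bbP^6$ and $\bbP^1$. We have $h^4=6$ on both fourfolds, and $h^3e=3$, $e^2=0$ on $Y'$. The total Chern and Pontryagin classes are
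\begin{align*}
c(Y)&=\frac{(1+h)^7}{(1+2h)(1+3h)},&
p(Y)&=\frac{(1+h^2)^7}{(1+4h^2)(1+9h^2)},\\
c(Y')&=\frac{(1+h)^7(1+2e)}{(1+h+e)^2(1+3h)},&
p(Y')&=\frac{(1+h^2)^7}{(1+(h+e)^2)^2(1+9h^2)}.
\end{align*}
Expanding them, we obtain
\[
\begin{array}{c|c|c|c|c|c}
 &c_4&p_1&p_2&b_4&\sigma\\ \hline
Y&15h^4=90&-6h^2&63h^4=378&86&54\\
Y'&11h^4+6h^3e=84&-4h^2-4he&46h^4+20h^3e=336&78&48
\end{array}
\]
Hence $b_+(Y)=(86+54)/2=70$ and $b_+(Y')=(78+48)/2=63$.
\end{proof}

\begin{theorem}\label{maximum}
A complete intersection $V$ of a quadric and a cubic in $\bbP^5$ has at most $34$ isolated singular points. In particular, the complex $\frakG$ attains the maximum number of nodes, and of terminal singular points, on a Fano threefold $V_{2,3}\subset\bbP^5$.
\end{theorem}

\begin{proof}
Note that $\Lambda\cap V\subset\Sing(V)$, and that $\Lambda\cap V$ is cut out in $\Lambda$ by the single equation $f=0$.

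Suppose first that $\Lambda$ is not a line. Either $\Lambda$ has at most one point, or every component of $\Lambda\cap V$ has positive dimension, and then $\Lambda$ contains no isolated singular point of $V$. In both cases, \eqref{singW} shows that the isolated singular points $P_1,\ldots,P_\nu$ of $V$ are isolated singular points of $W$. Choose small disjoint balls around them. A general small perturbation of the two equations of $W$ defines a smooth fourfold $Y$ as in Lemma \ref{index}, which meets these balls in the Milnor fibers.

By Lemma \ref{local}, each ball contributes a positive definite subspace of dimension two to $H_4(Y,\bbR)$. These subspaces are mutually orthogonal, because the balls are disjoint. The Poincar\'e dual of $h^2$ has square $6$, and it is orthogonal to all of them, because $h$ restricts to zero on a ball. Therefore,
\[
2\nu+1\le b_+(Y)=70,
\]
and $\nu\le34$.

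Suppose now that $\Lambda$ is a line, so that we may take $q=z_1z_2-z_3z_4$. The line either lies in $V$ or meets it in at most three points. So it contains at most three isolated singular points of $V$. Let $P_1,\ldots,P_\nu$ be the remaining ones. By \eqref{singW}, they are isolated singular points of $W$. Define $W'\subset\bbP^6\times\bbP^1$ by
\[
sz_1=tz_3,\qquad sz_4=tz_2,\qquad f=w^3,
\]
where $[s,t]\in\bbP^1$. The projection $W'\to W$ is an isomorphism over the complement of $\pi^{-1}(\Lambda)$, and in particular near each $P_i$. A general small perturbation of these three equations defines a smooth fourfold $Y'$ as in Lemma \ref{index}. The same count gives $2\nu+1\le b_+(Y')=63$. Thus $\nu\le31$, and $V$ has at most $31+3=34$ isolated singular points.

The last assertion follows from Proposition \ref{nodes}, since terminal singularities of a threefold are isolated.
\end{proof}

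\begin{thebibliography}{99}

\bibitem{ACT} D. Allcock, J. Carlson, D. Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. \textbf{11} (2002), 659--724.

\bibitem{AGV} V. Arnold, S. Gusein-Zade, A. Varchenko, \emph{Singularities of differentiable maps}, Vol. II, Birkh\"auser, 1988.

\bibitem{BNR} M. Borodzik, A. N\'emethi, A. Ranicki, \emph{On the semicontinuity of the mod $2$ spectrum of hypersurface singularities}, arXiv:1210.0798.

\bibitem{CDKP} B. Castor, H. Deng, M. Kerr, G. Pearlstein, \emph{Remarks on eigenspectra of isolated singularities}, arXiv:2211.04648.

\bibitem{Choudhry} A. Choudhry, \emph{A new approach to the Tarry--Escott problem}, Int. J. Number Theory \textbf{13} (2017), 393--417.

\bibitem{DK} I. Dolgachev, S. Kond\=o, \emph{Desmic quartic surfaces in arbitrary characteristic}, arXiv:2505.01033.

\bibitem{Goryunov} V. Goryunov, \emph{Symmetric quartics with many nodes}, Adv. Soviet Math. \textbf{21} (1994), 147--161.

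\bibitem{Hirzebruch} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem{Humbert} G. Humbert, \emph{Sur la surface desmique du quatri\`eme ordre}, J. Math. Pures Appl. (4) \textbf{7} (1891), 353--398.

\bibitem{Kalker} A. Kalker, \emph{Cubic fourfolds with fifteen ordinary double points}, Thesis, Leiden, 1986.

\bibitem{Looijenga} E. Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, Cambridge Univ. Press, 1984.

\bibitem{Varchenko} A. Varchenko, \emph{Semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface}, Dokl. Akad. Nauk SSSR \textbf{270} (1983), 1294--1297.

\end{thebibliography}
\end{document}
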